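\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[Nonlinear pullbacks without power series]{Nonlinear pullbacks without power series and a converse to the $L_{\infty}$-morphism theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemde}[theorem]{Theorem-Definition}
\newtheorem{lemma}{Lemma}
\newtheorem*{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\fun}{C^{\infty}}
\newcommand{\funn}{\mathbf{C}^{\infty}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\f}{\varphi}
\newcommand{\X}{\boldsymbol{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\Sym}{Sym}
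\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\begin{abstract}
Th.~Voronov showed that the nonlinear pullback by a formal canonical relation intertwines the Hamilton--Jacobi vector fields of related Hamiltonians, and so gives $L_{\infty}$-morphisms of homotopy Schouten and homotopy Poisson algebras. We free this theorem from formal power series, extend it to contact relations and prove a converse. A nonconstant smooth map between spaces of functions is the pullback by a canonical relation relating two Hamiltonians if and only if it intertwines their vector fields after both manifolds are multiplied by a plane. On the way we settle the smooth case of Voronov's question whether nonlinear algebra homomorphisms are pullbacks; the formal case is due to Khudaverdian. We also find the exact condition on the unary bracket under which local $L_{\infty}$-morphisms and pullbacks always have the same homotopy classes.
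\end{abstract}

\maketitle

\section*{Introduction}

This paper is about maps between spaces of functions that respect Hamilton--Jacobi equations. A Hamiltonian $H$ on $T^*M$ defines a vector field $\X_H$ on the space $\funn(M)$ of even functions on a supermanifold $M$, namely $f\mapsto f+\varepsilon H(x,\p f)$. If $H$ is odd and $(H,H)=0$, this field is homological and encodes a homotopy Schouten structure. To a formal canonical relation $\Phi\subset T^*M_1\times(-T^*M_2)$ with a generating function $S(x,q)$, Voronov~\cite{V1} attached the \emph{nonlinear pullback}
\begin{equation}\label{eq.vor}
\Phi^*[g](x)=g(y)+S(x,q)-y^iq_i\,,\qquad q_i=\frac{\p g}{\p y^i}\,,\quad y^i=(-1)^{\tilde\imath}\frac{\p S}{\p q_i}\,.
\end{equation}
His main theorem says that if $H_1=H_2$ on $\Phi$, then $\Phi^*$ intertwines $\X_{H_2}$ and $\X_{H_1}$. For homotopy Schouten structures it is therefore an $L_\infty$-morphism. The theorem has two limitations. The pullback is only a power series in $g$, and nothing is said about which intertwining maps arise in this way.

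Part of the second problem has been solved since. The derivative of $\Phi^*$ at any function is an algebra homomorphism. Voronov called maps with this property \emph{nonlinear homomorphisms} and asked whether all of them, smooth or formal, are pullbacks (\cite[Introduction]{V2}; see also \cite[\S 6.1]{V3}). Khudaverdian~\cite{Kh} proved this for formal maps and ordinary manifolds. Formal nonlinear homomorphisms that are $L_\infty$-morphisms are the morphisms of derived Poisson algebras of Bandiera, Chen, Sti\'enon and Xu~\cite{BCSX}. Germs of canonical relations, in place of formal ones, were studied by Cattaneo, Dherin and Weinstein~\cite{CDW}. As far as we know, the smooth case of the question has remained open, and every characterization of pullbacks has assumed multiplicativity.

We prove the following (Theorem~\ref{thm.stable}). Let $F$ be an arbitrary nonconstant smooth map from a convex open set of functions on $M_2$ to functions on $M_1$. \emph{Then $F$ is the pullback by a smooth canonical relation on which $H_1=H_2$ if and only if it intertwines the Hamilton--Jacobi vector fields after both manifolds are multiplied by a plane with the Hamiltonian $p_1p_2$.} For homotopy Schouten structures this plane is the odd symplectic $\R^{1|1}$. Neither locality nor multiplicativity is assumed.

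The proof rests on a global duality (Theorem~\ref{thm.dual}): on a convex open set, smooth nonlinear homomorphisms are in bijection with a class of embedded canonical relations. This answers Voronov's question. Such maps exist on $C^2$-balls, and the exponent $2$ is sharp (Theorem~\ref{thm.domain}). It costs nothing to allow the derivative to be a homomorphism times an invertible \textbf{weight} $w$. Canonical relations are then replaced by contact relations, the Hamiltonians may depend on the value of the function, and the necessary and sufficient condition for intertwining (Theorem~\ref{thm.main}) is
\begin{equation*}
\boxed{\quad H_1=w\,H_2\quad\text{on }\Phi\,.\quad\vphantom{\int_0^1}}
\end{equation*}

One would like the converse to hold without the extra plane, at least for \emph{local} maps, that is, for series of polydifferential operators beginning with an ordinary pullback. For even Hamiltonians on ordinary manifolds that begin with a nonzero quadratic term, it does, provided weights are allowed (Theorem~\ref{thm.even}). For $L_\infty$-morphisms it fails in general, even up to homotopy. Theorem~\ref{thm.homot} says exactly when local $L_\infty$-morphisms and pullbacks always have the same homotopy classes: the tangent cohomology of the unary bracket on $M_2$ must have dimension $0|0$ or $0|1$ at each zero. This covers differential forms with the de Rham differential and Koszul brackets, the example that motivated~\cite{V1}. When the condition fails, we do not classify the remaining morphisms.

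Some of the tools are borrowed. Lemma~\ref{lem.formal}(1) adapts the inductive step of~\cite{Kh}. The construction of homotopies follows the usual proof of the Goldman--Millson theorem, cf.~\cite{DR}. Theorem~\ref{thm.even} is in the spirit of B\"acklund's theorem on contact transformations and, in dimension one, of known facts on symmetries of the Hopf equation, cf.~\cite{LZ}. Odd functions and homotopy Poisson structures are treated in the Appendix.

\section{Main construction}\label{sec.main}

Supermanifolds are smooth, Hausdorff and second countable. A \emph{point} means a family parametrized by an auxiliary supermanifold $P$, and a point without parameters is called \emph{ordinary}. Thus a point of $\funn(M)$ is an even function on $P\times M$. We use left derivatives and evaluate $1$-forms on even tangent vectors only.

It is convenient to regard a map from functions on $M_2$ to functions on $M_1$ as a function $F[g](x)$ of two arguments. A \emph{domain} is an open set $\U$ of pairs $(x,g)$ of ordinary points of $M_1$ and $\funn(M_2)$, where functions carry the usual Fr\'echet topology. It is \emph{convex} if all the slices $\U_x$ are convex. A family $(x,g)$ is a point of $\U$ if its values at the ordinary points of $P$ belong to $\U$. A \emph{smooth map} $F$ on $\U$ assigns to each such family an even function $F[g](x)\in\fun(P)$, compatibly with changes of parameters. For $\U=M_1\times U$ this is a smooth map $U\to\funn(M_1)$.

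\begin{remark}
For ordinary manifolds and even Hamiltonians, one may use ordinary parameter manifolds only. The proofs stay the same.
\end{remark}

For even $u$ put $D_uF=\frac{d}{dt}\big|_{t=0}F[g+tu](x)$. The chain rule holds, since by Hadamard's lemma any curve can be written as $g+tu_t$. The map $u\mapsto D_uF$ extends uniquely to an even $\fun(P)$-linear map $TF_g\colon\fun(P\times M_2)\to\fun(P)$. We call $F$ a \emph{weighted homomorphism} if at every point of $\U$
\begin{equation}\label{eq.hom}
TF_g(u)=w\cdot u(y)
\end{equation}
for some point $y=\f_g(x)$ of $M_2$ and some invertible even $w=w_g(x)$. Unital homomorphisms between algebras of functions on smooth supermanifolds are exactly the pullbacks by smooth maps~\cite[Ch.~4]{CCF}. So the case $w=1$ is that of Voronov's \emph{nonlinear homomorphisms}.

Let $J^1M=T^*M\times\R$. We use coordinates $(x^a,z_1,p_a)$ on $J^1M_1$ and $(y^i,z_2,q_i)$ on $J^1M_2$. A \emph{contact relation} is an embedded submanifold $\Phi\subset J^1M_1\times J^1M_2$ on which
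\begin{equation}\label{eq.contact}
dz_1-dx^ap_a=w\,(dz_2-dy^iq_i)
\end{equation}
for an invertible even function $w$. A point $m$ of $\Phi$ \emph{lies over} $(x,g)$ if it projects to $x$ and satisfies $z_2=g(y)$, $q_i=\p_ig(y)$. An ordinary point lying over $(x,g)$ is \emph{regular} for $g$ if
\begin{equation}\label{eq.regular}
x^a,\qquad z_2-g(y),\qquad q_i-\p_ig(y)
\end{equation}
are local coordinates on $\Phi$ at this point. This does not depend on the charts. We say that $\Phi$ is \emph{adapted} to $\U$ if
\begin{itemize}
\item over each ordinary point $(x,g)$ of $\U$ there lies exactly one ordinary point of $\Phi$, and it is regular for $g$;
\item each ordinary point of $\Phi$ lies over some ordinary point of $\U$.
\end{itemize}

\begin{example}\label{ex.exact}
An \emph{exact canonical relation} is a Lagrangian submanifold of $T^*M_1\times(-T^*M_2)$ together with a function $\sigma$ on it such that $d\sigma=dx^ap_a-dy^iq_i$. The equation $z_1=z_2+\sigma$ lifts it to a contact relation with $w=1$. If there is a generating function $S(x,q)$, then $\sigma=S-y^iq_i$, and $z_1$ at a point lying over $(x,g)$ is given by~\eqref{eq.vor}.
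\end{example}

The following test functions will be used throughout. Fix ordinary points $y_0$ of $M_2$ and $g_0$ of $\funn(M_2)$. Take a small chart $O$ centered at $y_0$ and global functions $\eta^i$ equal to $y^i$ on $O$, and set
\begin{equation*}
g_{c,k}=g_0+c+\eta^ik_i\,.
\end{equation*}
For each point $(y,z_2,q)$ of $J^1O$, exactly one of these functions has the $1$-jet $(z_2,q)$ at $y$. It is given by
\begin{equation}\label{eq.ck}
k_i=q_i-\p_ig_0(y)\,,\qquad c=z_2-g_0(y)-y^ik_i\,.
\end{equation}
Finally, for a weighted homomorphism $F$ we introduce the point
\begin{equation*}
\lambda(x,g)=\bigl(j^1F[g](x),\ j^1g(\f_g(x))\bigr)\quad\text{of}\quad J^1M_1\times J^1M_2\,.
\end{equation*}

\begin{lemde}\label{thm.def}
Let $\Phi$ be adapted to $\U$. Over every point $(x,g)$ of $\U$ there lies a unique point $m$ of $\Phi$. The \textbf{pullback} $\Phi^*[g](x):=z_1(m)$ is a weighted homomorphism with weight $w(m)$, and $\lambda(x,g)=m$. Locally in the parameters, every point of $\Phi$ is a value of $\lambda$.
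\end{lemde}

\begin{proof}
By regularity, the implicit function theorem gives $m$ locally on $P$. Any two solutions have the same ordinary values, so they coincide by the uniqueness part of that theorem. Hence the local solutions glue.

Along a curve $(x_t,g_t)$ we have $\dot z_2-\dot y^iq_i=\dot g(y)$, so \eqref{eq.contact} gives
\begin{equation}\label{eq.dot}
\dot z_1=\dot x^ap_a+w\,\dot g(y)\,.
\end{equation}
This proves~\eqref{eq.hom} and shows that $p_a=\p_a\Phi^*[g]$, whence $\lambda(x,g)=m$. If an ordinary point $m_0$ lies over $(x_0,g_0)\in\U$, then any point of $\Phi$ near $m_0$ lies over $(x,g_{c,k})$, with $c$, $k$ given by~\eqref{eq.ck}. This pair is near $(x_0,g_0)$, so it belongs to $\U$.
\end{proof}

\begin{example}[pullbacks exist on $C^2$-balls]\label{ex.c2}
Let $m_0$ lie over $(x_0,g_0)$ and be regular. For instance, any point of a relation with a smooth generating function $S(x,q)$ is regular for a suitable affine function $g_0$. If $g$ is $C^2$-close to $g_0$ on a fixed coordinate ball, then the functions~\eqref{eq.regular} for $g$ are $C^1$-close to those for $g_0$. By the inverse function theorem, there are a neighborhood $V$ of $x_0$ and a $C^2$-ball $U$ around $g_0$ such that exactly one ordinary point of a fixed neighborhood of $m_0$ lies over each $(x,g)\in V\times U$, and it is regular. By~\eqref{eq.ck}, these points form an open subset of $\Phi$. This subset is adapted to $V\times U$.
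\end{example}

We now go back from maps to relations. The key fact is that $\lambda$ is constant along certain affine subspaces.

\begin{lemma}\label{lem.key}
Let $F$ be a weighted homomorphism on a convex domain, and let $(x,g)$ and $(x,g')$ be points of the domain. If $g$ and $g'$ have the same $1$-jet at $\f_g(x)$, then $\lambda(x,g')=\lambda(x,g)$ and $w_{g'}(x)=w_g(x)$.
\end{lemma}

\begin{proof}
Differentiating~\eqref{eq.hom}, we get
\begin{equation}\label{eq.second}
D_vD_uF=(D_vw)\,u(y)+w\,(D_vy^i)\,\p_iu(y)\,.
\end{equation}
The left-hand side is symmetric in $u$ and $v$. Equate~\eqref{eq.second} with the expression obtained by exchanging $u$ and $v$, and take $u=c+\eta^ik_i$ with free parameters $c$, $k_i$. We find that $D_vw$ and $D_vy^i$ are linear combinations of $v(y)$ and $\p_jv(y)$, with coefficients depending smoothly on $(x,g)$. The same is true of $D_vF=w\,v(y)$ and of its derivatives $D_vp_a$ with respect to $x^a$.

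Now put $v=g'-g$ and $y_t=\f_{g+tv}(x)$ for $0\leq t\leq1$. The $1$-jet of $v$ vanishes at $y_0=\f_g(x)$. By Hadamard's lemma, $v(y_t)$ and $\p_jv(y_t)$ are linear combinations of the differences $y^i_t-y^i_0$, as long as $y_t$ stays in a convex chart around $y_0$. So these differences satisfy a homogeneous linear system of ordinary differential equations in $t$, and they vanish at $t=0$.

At an ordinary value of the parameters, it follows that the set of $t$ with $y_t=y_0$ is open and closed, hence is all of $[0,1]$. By compactness, $y_t$ then stays in the chart for all $t$ and all nearby values of the parameters. Expanding in the odd parameters and using uniqueness for linear systems, we get $y_t=y_0$ identically. Thus the $1$-jet of $v$ vanishes at $y_t$ for all $t$, so $w$, $F$ and $p_a$ are constant along the segment.
\end{proof}

\begin{theorem}\label{thm.dual}
Let $\U$ be a convex domain. Then $\Phi\mapsto\Phi^*$ is a bijection from the contact relations adapted to $\U$ onto the weighted homomorphisms on $\U$. The map $\Phi^*$ is a nonlinear homomorphism if and only if $\Phi$ is an open part of the lift of an exact canonical relation.
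\end{theorem}

\begin{proof}
By Theorem-Definition~\ref{thm.def}, $\Phi$ is recovered from $\Phi^*$ as the image of $\lambda$. This proves injectivity.

Let $F$ be a weighted homomorphism. Fix an ordinary point $(x_0,g_0)$ of $\U$ and form the test functions at $y_0=\f_{g_0}(x_0)$. Let $\Omega$ be the open set of triples $(x,c,k)$ for which $(x,g_{c,k})\in\U$ and $\f_{g_{c,k}}(x)\in O$. Define $\iota(x,c,k)=\lambda(x,g_{c,k})$ on $\Omega$. Formulas~\eqref{eq.ck} define a map $\rho$ from $J^1M_1\times J^1O$ to the space of triples, and $\rho\circ\iota=\mathrm{id}$. So $\iota$ embeds $\Omega$ as a closed submanifold of the open set $W=\rho^{-1}(\Omega)$.

We claim that every value $m=\lambda(x,g)$ lying in $W$ belongs to $\iota(\Omega)$. Indeed, let $(x,c,k)=\rho(m)$. Then $(x,g_{c,k})$ is a point of $\U$, and $g_{c,k}$ has the same $1$-jet as $g$ at $\f_g(x)$. By Lemma~\ref{lem.key}, $m=\iota(x,c,k)$.

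Hence the submanifolds $\iota(\Omega)\subset W$ obtained from different $(x_0,g_0)$ agree on the overlaps of the sets $W$. They form an embedded submanifold $\Phi$ whose points are, locally, the values of $\lambda$. Since $\rho$ does not involve $z_1$ and $p_a$, the projection $\Phi\to M_1\times J^1M_2$ is an embedding too. By Lemma~\ref{lem.key}, $w$ is a well-defined function on $\Phi$. The chain rule and~\eqref{eq.hom} give~\eqref{eq.dot}, so $\Phi$ is a contact relation.

If a point $\lambda(x,g')$ lies over $(x,g)\in\U$, it equals $\lambda(x,g)$, again by Lemma~\ref{lem.key}. On $\Omega$, the functions~\eqref{eq.regular} for $g_0$ are $x^a$, $c+y^ik_i$ and $k_i$. They are coordinates at $(x_0,0,0)$, because $y=0$ and $k=0$ there. So $\Phi$ is adapted to $\U$, and $F=\Phi^*$.

Finally, let $w=1$. Then $D_1F=1$, and by convexity the rule $F[g+c]=F[g]+c$ extends $F$ to the convex domain $\U+\R$. The relation of the extended map contains $\Phi$ as an open part and is invariant under simultaneous translations of $z_1$ and $z_2$. Its section $z_2=0$ embeds into $T^*M_1\times T^*M_2$ and has half the dimension. The function $\sigma=z_1-z_2$ makes it an exact canonical relation. The converse is Example~\ref{ex.exact}.
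\end{proof}

The domain in Example~\ref{ex.c2} cannot be much enlarged.

\begin{theorem}\label{thm.domain}
\emph{(1)} Let $M_1$ and $M_2$ be ordinary manifolds. If a nonlinear homomorphism is defined on a convex domain whose slices are open in the $C^{1,\alpha}$ topology for some $\alpha<1$, then it has the form $g\mapsto S_0+\f^*g$.

\emph{(2)} For arbitrary supermanifolds, the nonlinear homomorphisms defined on all of $\funn(M_2)$ are exactly the pullbacks by the following exact canonical relations. Over a neighborhood of each point of $M_1$ there is a generating function $S(x,q)$, smooth for all $q$, whose second derivatives in $q$ vanish at all ordinary points.
\end{theorem}

\begin{proof}
Use the coordinates $(x,c,k)$ near $m_0=\lambda(x_0,g_0)$. Define a real matrix $B$ by $dy^i\equiv\sum_j B^{ij}dk_j$ modulo $dx$, $dc$ at $m_0$. Up to the signs of its entries, $B$ is the Hessian of $F[g_{c,k}]$ in $k$. Let $v$ have zero $1$-jet at $y_0$, and write $d(\p_iv)=\sum_jA_{ij}dy^j$ at $y_0$. Then $m_0$ lies over $(x_0,g_0+v)$, and it is regular for $g_0+v$ if and only if $\det(1-AB)\neq0$.

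Suppose $B\neq0$. If some $B^{ii}\neq0$, then $y^i$ is even, and $v=t(y^i)^2$ gives the determinant $1-2tB^{ii}$. Otherwise choose $B^{ij}\neq0$. Then $v=ty^iy^j$ is even and gives the determinant $(1\pm tB^{ij})(1\pm tB^{ji})$. In either case the determinant vanishes for some real $t$. Multiply $v$ by a cutoff at scale $\epsilon$. On an ordinary manifold the result has $C^{1,\alpha}$ norm $O(\epsilon^{1-\alpha})$. So under either hypothesis we can arrange that $(x_0,g_0+v)\in\U$, which contradicts regularity. Hence $B=0$ at all ordinary points.

By the proof of Lemma~\ref{lem.key}, $D_vy$ depends only on the $1$-jet of $v$ at $y$. It vanishes for constant $v$, by~\eqref{eq.second} and $D_1F=1$. As $B=0$, it vanishes for every $v$ at ordinary points. By convexity, $\f_g(x)=\f(x)$ is independent of $g$ at such points. In case (1), $F[g]-\f^*g$ then has zero derivative in $g$, as required.

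In case (2), restrict $x$ to a neighborhood that $\f$ maps into $O$, and put $S(x,q)=F[\eta^iq_i](x)$. This function is defined for all $q$. By Lemma~\ref{lem.key} it generates the whole relation over that neighborhood, and its Hessian in $q$ is $B$ up to signs. Conversely, for such an $S$ the ordinary value of $y$ depends only on $x$. So exactly one ordinary point lies over each $(x,g)$, and it is regular because $dy$ is there a combination of the $dx^a$.
\end{proof}

\begin{example}
On $\R$, the generating function $S=xq+q^2/2$ sends $ay^2/2$ to $ax^2/(2-2a)$. The pole at $a=1$ is the loss of regularity used above. For $M_1=\R^{0|2}$, $M_2=\R$ and $S=\xi^1\xi^2h(q)$ we get the everywhere defined map
\begin{equation*}
g\mapsto g(0)+\xi^1\xi^2\,h(g'(0))\,.
\end{equation*}
If $h$ is flat at $0$, the formal relation does not see $h$ at all. So non-formal relations are needed to answer Voronov's question.
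\end{example}

\section{Hamilton--Jacobi vector fields}

A function $H$ on $J^1M$, even or odd, defines the vector field $\X_H$ on $\funn(M)$ given by $f\mapsto f+\varepsilon H(j^1f)$, where $\varepsilon$ has the parity of $H$ and $\varepsilon^2=0$. Let $H_1$ and $H_2$ have the same parity. A map $F$ \emph{intertwines} $\X_{H_2}$ and $\X_{H_1}$ if the expression
\begin{equation*}
\E(F)[g]:=TF_g\bigl(H_2(j^1g)\bigr)-H_1\bigl(j^1F[g]\bigr)
\end{equation*}
vanishes identically.

\begin{theorem}\label{thm.main}
A weighted homomorphism on a convex domain intertwines $\X_{H_2}$ and $\X_{H_1}$ if and only if $H_1=wH_2$ on its contact relation $\Phi$.
\end{theorem}

\begin{proof}
By~\eqref{eq.hom} and the definition of $\lambda$,
\begin{equation}\label{eq.defect}
\E(F)[g](x)=(wH_2-H_1)\bigl(\lambda(x,g)\bigr)\,.
\end{equation}
The points of $\Phi$ are, locally, exactly the values of $\lambda$.
\end{proof}

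\begin{remark}
Every domain is a union of convex ones, so the criterion applies to arbitrary domains. It also contains the theorem of~\cite{V1}. By Borel's lemma, a formal generating function is locally the Taylor series of a smooth one, and it remains to expand~\eqref{eq.defect} at $g=0$.
\end{remark}

From now on, unless stated otherwise, Hamiltonians are functions on cotangent bundles. Let $N$ be a supermanifold with coordinates $s$. Any smooth map $F$ induces a map $F_N$ from functions on $N\times M_2$ to functions on $N\times M_1$, which treats $s$ as a parameter. For a Hamiltonian $K$ on $T^*N$, the sums $K+H_i$ are Hamiltonians on $T^*(N\times M_i)$.

\begin{theorem}\label{thm.stable}
Let $F$ be a smooth map on a connected convex domain, not independent of $g$. The following are equivalent.
\begin{enumerate}
\item $F$ is the pullback by an exact canonical relation on which $H_1=H_2$.
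\item $F$ is a nonlinear homomorphism and intertwines $\X_{H_2}$ and $\X_{H_1}$.
\item $F_N$ intertwines $\X_{K+H_2}$ and $\X_{K+H_1}$ for every $N$ and every $K$ of the same parity as the $H_i$.
\item The same holds for the single Hamiltonian $K=p_1p_2$, where $N=\R^{2}$ if the $H_i$ are even and $N=\R^{1|1}$ if they are odd.
\end{enumerate}
\end{theorem}

\begin{proof}
The equivalence of (1) and (2) follows from Theorems~\ref{thm.dual} and~\ref{thm.main}. By the chain rule $\p_sF[g]=TF_g(\p_sg)$, so
\begin{equation}\label{eq.stab}
\E(F_N)[g]=\E(F)[g]+TF_g\bigl(K(s,\p_sg)\bigr)-K\bigl(s,TF_g(\p_sg)\bigr)\,.
\end{equation}
If $TF_g$ is evaluation at a point, the last two terms cancel. Thus (2) implies (3), and (4) is a special case of (3).

Assume (4). Taking $g$ independent of $s$ in~\eqref{eq.stab}, we get $\E(F)=0$. Now substitute $g+s^1u+s^2v$ for $g$ and set $s=0$. This gives
\begin{equation*}
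TF_g(uv)=TF_g(u)\,TF_g(v)
\end{equation*}
whenever $u$ and $v$ have the parities of $s^1$ and $s^2$. Multiplying $u$ and $v$ by odd parameters extends the identity to all parities. In particular, $TF_g(1)$ is an idempotent. As the domain is connected, it is identically $0$ or identically $1$. In the first case $TF_g=0$, so $F$ is independent of $g$, which is excluded. Hence $TF_g$ is a unital homomorphism, and (2) holds.
\end{proof}

We turn to the question whether the extra plane can be dropped. Here we work with power series. Fix a map $\f\colon M_1\to M_2$, and let $\D^r$ be the vector bundle on $M_1$ of differential operators of order $\leq r$ over $\f$. A \emph{local map} over $\f$ is a formal series
\begin{equation*}
F[g]=\f^*g+F_2[g]+F_3[g]+\ldots\,,
\end{equation*}
where $F_n$ is an even section of $\Sym^n\D^r$ for some $r$ depending on $n$. In coordinates, $F_n$ is a homogeneous polynomial of \emph{degree} $n$ in the variables $g_I=\f^*\p_Ig$, with coefficients depending on $x$. Sections of $\Sym^n\D^1$ are said to be \emph{of first order}. We call $F$ a \emph{formal pullback} if
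\begin{equation}\label{eq.formal}
TF_g(1)\,TF_g(uv)=TF_g(u)\,TF_g(v)\,,
\end{equation}
which is the formal version of~\eqref{eq.hom}. The next lemma shows that such maps come from generating functions.

\begin{lemma}\label{lem.formal}
\emph{(1)} If two formal pullbacks agree in degrees $<n$, their terms of degree $n$ differ by a term of first order.

\emph{(2)} To every sequence of even sections $S_n$ of $\Sym^n\D^1$, $n\geq2$, one can assign a formal pullback $G_S$ whose term of degree $n$ is $S_n$ plus an expression determined by $S_2,\ldots,S_{n-1}$. Every formal pullback is one of the $G_S$.

\emph{(3)} For a formal pullback $G$, the lowest nonzero term of $\E(G)$ is of first order.
\end{lemma}

\begin{proof}
(1) Let $E$ be the difference. In degree $n-1$, identity~\eqref{eq.formal} gives
\begin{equation*}
TE_g(1)\,\f^*(uv)+TE_g(uv)=TE_g(u)\,\f^*v+\f^*u\,TE_g(v)\,.
\end{equation*}
So $TE_g$ is an operator of order $\leq1$, that is, $E$ does not involve the $g_I$ with $|I|\geq2$.

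(2) Using a partition of unity on $M_1$, choose coordinates $\eta$ on $M_2$ centered at $\f(x)$ that depend smoothly on $x$, take values in $T_{\f(x)}M_2$ and have the identity differential at the center. Regard $S_n$ as a polynomial in the components $(c,k)$ of a $1$-jet, and put $S=c+S_2+S_3+\ldots$\,. Let $G_S[g](x)$ be the critical value of $S(x,g(\eta)-\eta^ik_i,k)$ with respect to $\eta$ and $k$. It equals $S(x,c,k)$, where
\begin{equation*}
k_i=\frac{\p g}{\p\eta^i}(\eta)\,,\qquad c=g(\eta)-\eta^ik_i\,,\qquad \eta^i\,\frac{\p S}{\p c}=(-1)^{\tilde\imath}\,\frac{\p S}{\p k_i}\,.
\end{equation*}
Iteration gives a unique solution with $\eta=O(g)$, and $(c,k)=j^1g(\f(x))+O(g^2)$. Since the value is critical, its derivative in a direction $u$ is $(\p S/\p c)\,u(\eta)$. So~\eqref{eq.formal} holds.

A change of $S_n$ affects $\eta$ only in degrees $\geq n-1$, hence $k$ only in degrees $\geq n$ and $c$ only in degrees $\geq n+1$. This gives the stated dependence on $S_n$. The last assertion follows from (1) by induction.

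(3) Write $G=G_S$. The weight, the $1$-jet of $g$ at the point $\eta$, and the $1$-jet of $G[g]$ at $x$ are power series in $c$ and $k$ with coefficients depending on $x$. For the last of these, differentiate the critical value in $x$. By~\eqref{eq.defect}, $\E(G)$ is such a series too, and we substitute $(c,k)=j^1g+O(g^2)$ into it.
\end{proof}

\begin{theorem}\label{thm.even}
Let $M_1$ and $M_2$ be ordinary manifolds, and let
\begin{equation*}
H_1=\tfrac12\,\beta^{ab}(x)p_ap_b+O(p^3)\,,\qquad H_2=\tfrac12\,\gamma^{ij}(y)q_iq_j+O(q^3)\,.
\end{equation*}
Suppose that $\gamma(\f(x))\neq0$ for a dense set of $x$. Then every local map over $\f$ that intertwines $\X_{H_2}$ and $\X_{H_1}$ is a formal pullback.
\end{theorem}

\begin{proof}
In degree $2$, the equation $\E(F)=0$ says that $\beta^{ab}\p_a\f^i\p_b\f^j=\f^*\gamma^{ij}$. Let $G$ be a formal pullback that agrees with $F$ in degrees $<n$, and put $E=F_n-G_n$. By Lemma~\ref{lem.formal}(2) and induction, it suffices to show that $E$ is of first order. Modulo degrees $>n+1$, the difference $\E(F)-\E(G)$ equals
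\begin{equation*}
\delta E:=TE_g\bigl(\tfrac12\gamma^{ij}\p_ig\,\p_jg\bigr)-\beta^{ab}\,\p_a(\f^*g)\,\p_b(E[g])\,.
\end{equation*}
So $\delta E$ is of first order, by Lemma~\ref{lem.formal}(3).

The operator $\delta$ is a derivation, and $\delta g_I=\f^*\bigl(\p_I(\frac12\gamma^{ij}\p_ig\,\p_jg)-\gamma^{ij}\p_ig\,\p_j\p_Ig\bigr)$. Grade the polynomials by giving $g_I$ the \emph{height} $|I|$ if $|I|\geq2$, and height $0$ otherwise. Then $\delta=e_++\delta'$, where $e_+$ raises the height by $2$ and $\delta'$ raises it by at most $1$. The derivation $e_+$ annihilates the coefficients and the variables of height $0$. On the series $\psi(Y)=\sum_{|I|\geq2}g_IY^I/I!$ it acts by
\begin{equation*}
e_+\psi=\tfrac12\,\gamma^{ij}(\f(x))\,\p_i\psi\,\p_j\psi\,.
\end{equation*}
If $E$ is not of first order, its part of top height is killed by $e_+$. By density, it now suffices to prove that for a constant matrix $\gamma\neq0$ the kernel of $e_+$ on polynomials in the $g_I$, $|I|\geq2$, consists of constants.

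Make a linear change so that $Y=(Y',Y'')$ and $\gamma$ is diagonal, with entries $\epsilon_i=\pm1$ on $Y'$ and $0$ on $Y''$. Define a derivation by $e_-\psi=\frac12\sum\epsilon_i(Y'^i)^2$. Then $e_0=[e_-,e_+]$ acts by $e_0\psi=Y'\cdot\p\psi/\p Y'$, so it counts primed indices. The derivations $e_\pm$ change this count by $\pm2$. We may therefore assume that $e_+V=0$, $e_0V=\nu V$ and $V\neq0$.

Suppose $\nu>0$. By induction, $e_+e_-^rV=-r(\nu-r+1)\,e_-^{r-1}V$. Take the least $r$ with $e_-^rV=0$. Since $e_-^{r-1}V\neq0$, we have $2(r-1)\leq\nu$. So the right-hand side is nonzero, a contradiction.

Hence $\nu=0$, and $V$ depends only on $\psi_0=\psi(0,Y'')$. Then $e_+V$ is the derivative of $V$ in the direction $\frac12\sum\epsilon_i\psi_i^2$, where $\psi_i=(\p\psi/\p Y'^i)(0,Y'')$. The $\psi_i$ are arbitrary series without constant term, independent of $\psi_0$. Linear combinations of their squares include all monomials of degree $\geq2$. So $dV=0$.
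\end{proof}

\begin{example}
The theorem covers all Riemannian, Lorentzian and sub-Riemannian Hamiltonians. Some hypothesis is needed: on $\R$, the map $g\mapsto g+(g'')^2$ commutes with $\X_H$ for $H=0$ and for $H=p$, and it is not a formal pullback.
\end{example}

\section{Application to homotopy algebras}

A homotopy Schouten structure on $M$ is given by an odd Hamiltonian $H$ with $(H,H)=0$. Its brackets are the Taylor coefficients of the homological vector field $\X_H$, and $L_\infty$-morphisms are the formal maps intertwining such fields~\cite{V1}. An odd function $H$ on $J^1M$ with $\X_H^2=0$ defines in the same way a structure of Jacobi type, cf.~\cite{BT}. The solutions of $H(j^1f)=0$ are the Maurer--Cartan elements.

\begin{coro}[from Theorems~\ref{thm.main} and~\ref{thm.stable}]
For homotopy Schouten or Jacobi structures with $H_1=wH_2$ on $\Phi$, the smooth map $\Phi^*$ intertwines the homological vector fields. It takes Maurer--Cartan elements in its domain to Maurer--Cartan elements, and its Taylor series at each of them is an $L_\infty$-morphism of the twisted algebras. For Schouten structures, the maps so obtained with $w=1$ are exactly the nonconstant smooth maps, on connected convex domains, that intertwine the homological vector fields after multiplication by the odd symplectic plane.
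\end{coro}

Without the extra plane, the most one can ask is that an $L_\infty$-morphism be \emph{homotopic} to a pullback. Assume from now on that $H_i$ vanishes on the zero section. Its linear part is then a homological vector field $Q_i$ on $M_i$, the unary bracket. If there is a local $L_\infty$-morphism over $\f$, then $Q_1\f^*=\f^*Q_2$.

As usual, a \emph{homotopy} is a local $L_\infty$-morphism from functions on $M_2$ to functions on $M_1\times\Pi T\R$, over the composition of $\f$ with the projection. Here $\Pi T\R$ has coordinates $t$ and $\tau=dt$, and the Hamiltonian is $H_1+\tau p_t$. The \emph{ends} of a homotopy are its restrictions to $\tau=0$, $t=0$ and to $\tau=0$, $t=1$.

At an ordinary point $y$ where $Q_2$ vanishes, the linearization of $Q_2$ is a differential on $T_y=T_yM_2$. Denote its cohomology by $\HH_y$.

\begin{theorem}\label{thm.homot}
For a supermanifold $M_2$ with a homological vector field $Q_2$, the following are equivalent.
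\begin{enumerate}
\item At every zero $y$ of $Q_2$, the dimension of $\HH_y$ is $0|0$ or $0|1$.
\item For every $H_2$ with linear part $Q_2$, every $(M_1,H_1)$ and every $\f$,
\begin{enumerate}
\item each local $L_\infty$-morphism over $\f$ is homotopic to a formal pullback;
\item any two homotopic formal pullbacks are the ends of a homotopy that is itself a formal pullback.
\end{enumerate}
\end{enumerate}
\end{theorem}

Condition (1) means that $\Sym^j\HH_y=0$ for all $j\geq2$, or equivalently for $j=2$.

We need some preparation. Let $\X_{Q_2}$ act on the argument $g$ of a polydifferential expression, and let $Q_1$ act on its value. These odd derivations anticommute, so $\delta=\X_{Q_2}-Q_1$ is a differential. It sends a coefficient $b(x)$ to $-Q_1b$. For a differential operator $L$ on $M_2$, it sends $\f^*Lg$ to $-\f^*[Q_2,L]g$. Hence it preserves the sections of each $\Sym^n\D^r$. If local maps $F$ and $G$ agree in degrees $<n$, then
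\begin{equation}\label{eq.lowest}
\E(F)-\E(G)=\delta(F_n-G_n)\quad\text{modulo degrees}>n\,.
\end{equation}

\begin{lemma}\label{lem.acyclic}
Under condition \emph{(1)}, the bundle $\Sym^n\D^r/\Sym^n\D^1$ has an odd $\fun(M_1)$-linear endomorphism $\kappa$ with $[\delta,\kappa]=1$.
\end{lemma}

\begin{proof}
For any odd linear $\kappa$, the commutator $[\delta,\kappa]$ is linear and commutes with $\delta$. So it is enough to make it invertible, and then to replace $\kappa$ by $[\delta,\kappa]^{-1}\kappa$. We first do this near an ordinary point $x$.

If $Q_1$ does not vanish at $x$, then $Q_1\theta$ is invertible near $x$ for some odd coordinate $\theta$. Take for $\kappa$ the multiplication by $\theta$.

If $Q_1$ vanishes at $x$, then $Q_2$ vanishes at $y=\f(x)$, and $\delta$ descends to the fibers at $x$. The fiber of $\D^r$ is the complex $\D^r_y$ of distributions of order $\leq r$ supported at $y$. The quotient $\D^r_y/\D^1_y$ has a filtration with quotients $\Sym^jT_y$, $2\leq j\leq r$. Their cohomology is $\Sym^j\HH_y=0$. Hence $\D^1_y\subset\D^r_y$ is a quasi-isomorphism, and so is its $n$th symmetric power. Thus the fiber of our bundle is acyclic. Extend a contracting homotopy of this fiber to a neighborhood of $x$.

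Finally, glue the local solutions $\kappa_\mu$ by a partition of unity $\chi_\mu$. Then $[\delta,\sum\chi_\mu\kappa_\mu]=1-\sum(Q_1\chi_\mu)\kappa_\mu$. This is invertible, because the functions $Q_1\chi_\mu$ are odd and so vanish at all ordinary points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.homot}]
We first recall how homotopies are produced. For an odd series $h=h_2+h_3+\ldots$ of polydifferential terms, define $\delta_Fh$ by
\begin{equation*}
\E(F+\tau h)=\E(F)-\tau\,\delta_Fh\,.
\end{equation*}
The term of degree $n$ in $\delta_Fh$ is $\delta h_n$ plus an expression in the $h_j$ and $F_j$ with $j<n$. Differentiating $\E(F)$ along $\X_{H_2}$ and using $\X_{H_i}^2=0$ gives the Bianchi identity $\delta_F\E(F)=0$, valid for every local map over $\f$.

Given an $L_\infty$-morphism $F$ and a series $h$, solve $\dot F^t=-\delta_{F^t}h$, $F^0=F$, degree by degree. On $M_1\times\Pi T\R$, the expression $\E$ for $F^t+\tau h$ equals
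\begin{equation*}
\E(F^t)-\tau(\dot F^t+\delta_{F^t}h)=\E(F^t)\,.
\end{equation*}
The coefficient of $\tau$ in the Bianchi identity for $F^t+\tau h$ expresses the $t$-derivative of each term of $\E(F^t)$ linearly through the terms of lower degree. So $\E(F^t)=0$, and $F^t+\tau h$ is a homotopy. The term of degree $n$ in $F^1$ is $-\delta h_n$ plus an expression determined by $F$ and $h_2,\ldots,h_{n-1}$.

\smallskip
\emph{Condition \emph{(1)} implies \emph{(a)}.} We choose $h_n$ and $S_n$ inductively so that $F^1=G_S$. Suppose that those with indices $<n$ have been chosen so that $F^1$ and $G_S$ agree in degrees $<n$, the others being zero for the moment. Let $E$ be the term of degree $n$ in $F^1-G_S$. Since $\E(F^1)=0$, formula~\eqref{eq.lowest} and Lemma~\ref{lem.formal}(3) show that $\delta E$ is of first order. Hence, for large $r$, the class $\bar E$ of $E$ in $\Sym^n\D^r/\Sym^n\D^1$ is closed, and $\bar E=\delta\kappa\bar E$. Let $h_n$ be the lift of $\kappa\bar E$ by a linear splitting of the quotient map, and put $S_n=E-\delta h_n$. Then $S_n$ is of first order, and now $F^1$ and $G_S$ agree in degree $n$ too.

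\smallskip
\emph{Condition \emph{(1)} implies \emph{(b)}.} Apply the same construction to a given homotopy, with $M_1\times\Pi T\R$ in place of $M_1$. We claim that all the $h_n$ vanish at the two ends. The ideal $(t(t-1),\tau)$ of the ends is preserved by $\tau\p_t$ and by derivatives along $M_1$. So if the $h_j$ with $j<n$ vanish at the ends, the flow they generate does not move the ends. These are formal pullbacks, so $E$ is of first order at the ends, by Lemma~\ref{lem.formal}(1). Thus $\bar E$ vanishes there, and by linearity so does $h_n$. The resulting formal pullback is a homotopy with the same ends.

\smallskip
\emph{Condition \emph{(2)} implies \emph{(1)}.} Let $y$ be a zero of $Q_2$. Take $H_2=Q_2^iq_i$, $M_1=\R^{0|2}$, $H_1=0$, and let $\f$ be the constant map to $y$. Then $\f^*$ is the evaluation $\ev$ at $y$, and $\E(F)=\delta F$. Put $\D_y=\bigcup_r\D^r_y$. It is the direct sum of the complexes $\R\,\ev$ and $\bar\D$, where $\bar\D$ consists of the distributions that kill constants. A homotopy changes $F_2$ by a coboundary in $\fun(M_1)\otimes\Sym^2\D_y$. By Lemma~\ref{lem.formal}(1), the quadratic term of a formal pullback is of first order. So a homotopy that is a formal pullback changes $F_2$ by a coboundary in $\fun(M_1)\otimes\Sym^2\D^1_y$.

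For a homogeneous cocycle $u\in\D_y$, consider the $L_\infty$-morphism
\begin{equation*}
F[g]=g(y)+\zeta\,g(y)\,u(g)\,,
\end{equation*}
where $\zeta=\xi^1$ or $\xi^1\xi^2$ is chosen to make $F$ even. Let $j\colon H(\D^1_y)\to H(\D_y)$ be induced by the inclusion. If $[u]$ is not in the image of $j$, then $[\ev][u]$ is not in the image of $\Sym^2j$, and (a) fails for $F$. If $u\in\D^1_y$ represents a nonzero class in the kernel of $j$, then $F$ is a formal pullback, because $\zeta^2=0$. It is homotopic to $\ev$, but $[\ev][u]\neq0$ in $\Sym^2H(\D^1_y)$, so (b) fails. Therefore $j$ is bijective, that is, $T_y\subset\bar\D$ is a quasi-isomorphism.

The multiplication of functions vanishing at $y$ dualizes to a chain map $\bar\D/T_y\to\bar\D\otimes\bar\D$. On the subcomplex $\Sym^2T_y\subset\bar\D/T_y$ it is the standard inclusion into $T_y\otimes T_y$. As $\bar\D/T_y$ is acyclic, this inclusion induces the zero map $\Sym^2\HH_y\to H(\bar\D\otimes\bar\D)$. By the K\"unneth formula the target is $\HH_y\otimes\HH_y$, and the map is injective. Hence $\Sym^2\HH_y=0$.
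\end{proof}

\begin{example}
Let $M_2=\Pi TM$ and $Q_2=d$. Then $\HH_y=0$ at every zero. So every local $L_\infty$-morphism out of the de Rham algebra, with any higher brackets, is homotopic to a pullback. This applies to $d$ together with the Koszul bracket of a Poisson structure, or with the higher Koszul brackets~\cite{KV} of a Poisson tensor that has no constant or linear term. More generally, for a Lie algebroid $A$ over an ordinary manifold, $M_2=\Pi A$ satisfies condition (1) exactly when $A$ is transitive with isotropy of dimension at most one.
\end{example}

\begin{example}[weights cannot be avoided]
Let $M_1=M_2$, and let both Hamiltonians be linear and given by a field $Q$ with a zero $y$. The map $F[g]=g+g^2$ is an $L_\infty$-morphism and a pullback with $w=1+2g$. For a constant $c$, the value $F[c](y)=c+c^2$ is unchanged by homotopies. A local map with $w=1$ sends $c$ to $c$. So $F$ is not homotopic to any pullback of the form~\eqref{eq.vor}, even for the de Rham algebra. Thus Theorem~\ref{thm.homot} would be false with canonical relations alone.
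\end{example}

\appendix

\section*{Appendix: the case of odd functions}

Homotopy Poisson structures correspond to homological vector fields $\X_H$ on the space of \emph{odd} functions, where $H$ is an even function on $\Pi T^*M$; see~\cite[Appendix]{V1}. To treat them, replace $J^1M$ by $\Pi T^*M\times\R^{0|1}$. The variables $z_1$, $z_2$, $c$ become odd, the parities of $p_a$, $q_i$, $k_i$ are reversed, and the weight stays even. Formulas \eqref{eq.hom}--\eqref{eq.lowest} are unchanged, and the sign $(-1)^{\tilde\imath}$ disappears from the equations for critical points. Theorems~\ref{thm.def}, \ref{thm.dual}, \ref{thm.domain}(2), \ref{thm.main}, \ref{thm.stable} and~\ref{thm.homot} hold with the same proofs, after the following adjustments.

In Theorem~\ref{thm.dual} the constants are odd, so every domain is already invariant under adding them. In Theorem~\ref{thm.domain}(2), $B^{ij}$ can be nonzero only if $y^i$ and $y^j$ have opposite parities. So only the second case of the determinant argument occurs, and the test function $ty^iy^j$ is odd, as it should be. For ordinary manifolds the condition on $S$ is then automatic, and part (1) has no analog.

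In Theorem~\ref{thm.stable}, $K$ is the product of the two antimomenta. It is even for $N=\R^2$ and odd for $N=\R^{1|1}$. Thus for homotopy Poisson structures the test manifold is the ordinary symplectic plane.

In Lemmas~\ref{lem.formal} and~\ref{lem.acyclic} and in Theorem~\ref{thm.homot}, the terms $F_n$ are odd sections of $\Sym^n\Pi\D^r$, and $h$ is even. The comparison of $\D^1_y$ with $\D^r_y$ is made before the parity is reversed, so the condition on $\HH_y$ stays the same. In the proof of necessity, $\zeta$ is chosen to make $F$ odd. The product $[\ev][u]$ is still nonzero, because in neither case is $[u]$ a multiple of $[\ev]$.

\end{document}
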